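# Sharp sparsity theorems for α-shearlets: optimal moment conditions and the exact logarithm in cartoon approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Voigtlaender–Pein equivalence of analysis and synthesis sparsity under an optimal vanishing moment condition. The equivalence is realized by the canonical dual frame, also for $p<1$, and it holds separately at each sparsity level. We then determine the logarithmic factor in cartoon approximation. For $C^2$ cartoons, the classical squared error $N^{-2}(\log N)^3$ of curvelets and shearlets improves to $N^{-2}(\log N)^2$, and this is sharp. For $C^\beta$ cartoons with $1<\beta<2$, the sharp squared error is $N^{-\beta}(\log N)^{1+\beta}$.

## 1. Introduction

### 1.1 Previous results

Voigtlaender and Pein [VP, Theorem 5.13] proved that analysis sparsity, synthesis sparsity and membership in a smoothness space are equivalent for sufficiently regular, densely sampled α-shearlet systems. Their proof uses a non-canonical dual. Romero, van Velthoven and Voigtlaender [RVV] treated the canonical dual for $p\ge1$. They left open the range $p<1$, which is the one needed for cartoons.

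Let $1<\beta\le2$, and fix $\nu>0$ and $0<\varrho_0<\varrho_1<1$. The cartoon class $\mathcal E^\beta$ of [VP, Definition 6.1] consists of the functions $f_1+\mathbf 1_Bf_2$, where:

- the $f_i$ are supported in $[0,1]^2$, with $\|f_i\|_{C^\beta}\le\min(1,\nu)$;
- $B\subset[0,1]^2$ is star-shaped, with a $C^\beta$ radius function $\varrho$ satisfying $\varrho_0\le\varrho\le\varrho_1$ and $[\varrho']_{\beta-1}\le\nu$.

The best previous $N$-term bound in $L^2$ for these systems, with $\alpha=1/\beta$, is
$$N^{-\beta/2}(\log N)^{(1+\beta)/2}.$$
For $\beta=2$ it is due to Candès and Donoho [CD] for curvelets, to Guo and Labate [GL] for band-limited shearlets, and to Kutyniok and Lim [KL] for duals of compactly supported shearlet frames. It remains the bound used in recent work [AFG]. For $\beta<2$ it was proved for α-curvelets in [GKKS].

For approximation by the compactly supported shearlets themselves, [VP, Theorem 6.3] gives $N^{-\beta/2+\varepsilon}$. The lower bounds in [Do, GKKS, Sc] concern the power of $N$ and do not show that a logarithmic loss occurs.

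### 1.2 Setting

Fix $\alpha\in[0,1]$. An *α-grid* is a family $(B_v)_{v\in V}$ of real $2\times2$ matrices with scales $j_v\in\mathbb N_0$ such that
$$|B_ve_1|\asymp2^{j_v},\qquad |B_ve_2|\asymp2^{\alpha j_v},\qquad|\det B_v|\asymp2^{(1+\alpha)j_v},$$
and such that each arc of length $2^{-(1-\alpha)j}$ contains the direction of $B_ve_1$ for only $O(1)$ indices of scale $j$. Given generators $\psi_v$ and $\delta>0$, let $\Psi$ be the system
$$\psi_{v,k}(x)=|\det B_v|^{1/2}\psi_v(B_v^Tx-\delta k),\qquad v\in V,\ k\in\mathbb Z^2.$$

The *shearlet grid* $W$ consists of $B_0=I$, of scale $0$, and the matrices
$$B_{j,\ell,\iota}=\begin{pmatrix}0&1\\1&0\end{pmatrix}^{\iota}\begin{pmatrix}2^j&0\\2^{\alpha j}\ell&2^{\alpha j}\end{pmatrix},\qquad j\ge0,\quad |\ell|\le\lceil2^{(1-\alpha)j}\rceil,\quad \iota\in\{0,1\}.$$
Taking $\psi_0=\varphi$ and $\psi_v=\psi$ otherwise gives the system $\mathrm{SH}_\alpha(\varphi,\psi;\delta)$ of [VP].

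Write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, $\langle\xi\rangle=1+|\xi|$, and
$$M_*(p,s)=s+\frac{2+\alpha}p-\frac{1+\alpha}2.$$
Let $0<p_0\le1$, $s_0\ge0$ and $L=\lfloor2/p_0\rfloor+1$. We call $\Psi$ *$(p_0,s_0)$-admissible* if $\hat\psi_v\in C^L$ and there are $K>1+3/p_0$ and $M>M_*(p_0,s_0)$ such that, for $|\gamma|\le L$,
$$\begin{aligned}|\partial^\gamma\hat\psi_v(\xi)|&\lesssim\langle\xi\rangle^{-K-s_0}&&\text{for all }v,\\ |\partial^\gamma\hat\psi_v(\xi)|&\lesssim\langle\xi\rangle^{-K}|\xi_1|^{(M-\gamma_1)_+}&&\text{for all but finitely many }v.\end{aligned}\tag{1}$$

Let $Cf=(\langle f,\psi_{v,k}\rangle)$ and $S=C^*C$. For a frame, $\tilde C=CS^{-1}$ gives the canonical dual coefficients. Put
$$t(\xi)=\sum_v|\hat\psi_v(B_v^{-1}\xi)|^2.$$
If $c^*$ is the decreasing rearrangement of $|c|$, set
$$\|c\|_{\ell^p_s}=\|(2^{sj_v}c_{v,k})\|_{\ell^p},\qquad \|c\|_{p,N}=\Big(\sum_{n\le N}(c_n^*)^p\Big)^{1/p}.$$
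Finally, $X^p_s$ denotes the smoothness space $\mathscr S^{p,p}_{\alpha,\,s+(1+\alpha)(1/p-1/2)}$ of [VP]. It is described in Section 2.

### 1.3 New results

**Theorem 1.** Let $\Psi$ be $(p_0,s_0)$-admissible. Suppose either that $\inf t>0$ and $\delta$ is sufficiently small, or that $\Psi$ is a tight frame. Then $\Psi$ is a frame. For all $f\in L^2$, $p_0\le p\le2$, $0\le s\le s_0$ and $N\ge1$,
$$\|f\|_{X^p_s}\asymp\|Cf\|_{\ell^p_s}\asymp\|\tilde Cf\|_{\ell^p_s}\asymp\inf_{C^*c=f}\|c\|_{\ell^p_s},\tag{2}$$
$$\|Cf\|_{p,N}\asymp\|\tilde Cf\|_{p,N}\asymp\inf_{C^*c=f}\|c\|_{p,N}.\tag{3}$$
The infima are over $c\in\ell^2$, and the constants do not depend on $f$ or $N$.

The moment condition is optimal. Let $\alpha<1$ and $p\le2$, and let $\psi\in L^2$ be compactly supported with exactly $M\le M_*(p,s)$ vanishing moments in $x_1$. Then, for every $\delta>0$, some $f\in X^p_s$ has $\mathrm{SH}_\alpha(\varphi,\psi;\delta)$-coefficients outside $\ell^p_s$.

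We call a frame *regular* if it satisfies the hypotheses of the first part.

The hypotheses of [VP, Theorem 5.13] imply ours. Indeed, their exponent $M_1$ exceeds $M_*$, their decay conditions give (1), and their non-vanishing condition gives $\inf t>0$. For $\alpha=\frac12$, $p=\frac23$ and $s=0$, their theorem requires eight vanishing moments of a compactly supported generator. Theorem 1 shows that four suffice and three do not.

The tight frames of [CD] and, for $\alpha<1$, of [GKKS] are also regular. For them $B_v$ is a rotation times a diagonal matrix. All but finitely many $\hat\psi_v$ are uniformly smooth and supported in a fixed compact subset of $\{\xi_1\ne0\}$.

Now let $\alpha=1/\beta$, and for $N\ge2$ put
$$\mathcal R(N)=\begin{cases}N^{-\beta/2}(\log N)^{(1+\beta)/2},&1<\beta<2,\\ N^{-1}\log N,&\beta=2.\end{cases}$$
Let $\sigma_N(f;\mathcal D)$ be the $L^2$ distance from $f$ to the linear combinations of at most $N$ elements of $\mathcal D$.

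**Theorem 2.** Let $\Psi$ be $(p_0,0)$-admissible for some $p_0<2/(1+\beta)$. For every $\delta>0$,
$$\sup_{f\in\mathcal E^\beta}(Cf)_N^*\lesssim N^{-1/2}\mathcal R(N).\tag{4}$$
If $\Psi$ is regular, the same holds for $\tilde Cf$. In that case, keeping the $N$ largest coefficients in either canonical expansion
$$f=\sum_\lambda(\tilde Cf)_\lambda\psi_\lambda=\sum_\lambda(Cf)_\lambda S^{-1}\psi_\lambda\tag{5}$$
gives error $O(\mathcal R(N))$. In particular $\sigma_N(f;\Psi)\lesssim\mathcal R(N)$.

Since $M_*(2/(1+\beta),0)=1+\beta$, Taylor's formula shows that any $\varphi,\psi\in C_c^6$ are admissible here if $\psi$ has four vanishing moments in $x_1$. In comparison, [VP, Remark 6.4] asks for up to nineteen derivatives and seven moments.

A *wedge dictionary* consists of all translates of functions $g_v\in L^2$ indexed by an α-grid, where $\operatorname{supp}\hat g_v\subset B_vQ$ for a fixed compact set $Q\subset\{\xi_1\ne0\}$. Finitely many $g_v$ may instead be arbitrary band-limited functions. Curvelet frames and band-limited shearlet frames lie in such dictionaries.

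**Theorem 3.** Let $\varrho_0<\frac12$ and let $\nu$ be sufficiently large.

(a) Every wedge dictionary $\mathcal D$ satisfies $\sup_{f\in\mathcal E^\beta}\sigma_N(f;\mathcal D)\gtrsim\mathcal R(N)$.

(b) Let $\Psi$ be a regular frame as in Theorem 2, and let $A>0$. For each $N\ge2$ there is $f\in\mathcal E^\beta$ such that $\|f-u\|_2\gtrsim_A\mathcal R(N)$ whenever $u=C^*c$ or $u=S^{-1}C^*c$ with
$$\|c\|_{\ell^{p_0}}\le AN^{1/p_0-1/2}\mathcal R(N).\tag{6}$$
For large $A$, this covers every $N$-term subsum of (5). Moreover, (4) is sharp for both $C$ and $\tilde C$.

Part (a) restricts neither the coefficients nor the search depth. Thus the worst-case best $N$-term error of curvelets on $\mathcal E^2$ has order exactly $N^{-1}\log N$. For compactly supported frames we prove the lower bound only under (6).

## 2. Change of frame

We use a band-limited reference frame of the type constructed in [BN]. Let $Q_0=(-1,1)^2$, and for $w\in W\setminus\{0\}$ let
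$$Q_w=\{\zeta:\tfrac13<|\zeta_1|<3,\ |\zeta_2|<|\zeta_1|\}.$$
By [VP, Lemma 5.2 and Theorem 2.3], the sets $B_wQ_w$ cover $\mathbb R^2$ with bounded overlap, and $B_w^{-1}B_{w'}$ is bounded for overlapping sets. Moreover, there is a partition of unity $(\phi_w)$ such that the $\phi_w\circ B_w\in C_c^\infty(Q_w)$ are bounded in every $C^k$.

Put $\chi_w=\phi_w/(\sum|\phi_{w'}|^2)^{1/2}$, $\eta_w=\chi_w\circ B_w$, and
$$\hat\theta_{w,n}(\xi)=\tfrac16|\det B_w|^{-1/2}\chi_w(\xi)e^{-2\pi in\cdot B_w^{-1}\xi/6},\qquad n\in\mathbb Z^2.$$
Fourier series on $(-3,3)^2$ show that this is a Parseval frame. It is admissible for all parameters. We write $\Theta$ both for this frame and for its analysis operator, so $\Theta^*\Theta=I$.

We take $\|f\|_{X^p_s}=\|\Theta f\|_{\ell^p_s}$, for $f\in L^2$, as our definition. This gives the space of [VP]: apply (2) and [VP, Theorem 5.13] to any one system covered by both.

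Let $V$ be any α-grid. For $v\in V$ and $w\in W$, put
$$T=B_v^{-1}B_w,\qquad d=j_v-j_w,\qquad\rho=1+\|T\|.$$
Thus $|\det T|\asymp2^{-(1+\alpha)d}$.

**Lemma 4.** The first row of $T$ is $O(2^{-d})$, and $\langle T\zeta\rangle\asymp\rho\gtrsim2^{-d}$ for $\zeta\in Q_w$. Among the pairs with a given $d$ and with $\rho\le R$, each $w$ occurs $O(R2^d)$ times and each $v$ occurs $O(R2^{\alpha d})$ times.

*Proof.* Let $\vartheta$ be the angle between $B_ve_1$ and $B_we_1$. Cramer's rule gives
$$|T_{11}|+|T_{12}|\lesssim2^{-d},\qquad|T_{22}|\lesssim2^{-\alpha d},\qquad|T_{21}|\asymp2^{j_w-\alpha j_v}|\sin\vartheta|.$$
If $w=0$, then $d\ge0$ and $\rho\asymp1$. Otherwise $|T\zeta|\ge|B_w\zeta|/\|B_v\|\gtrsim2^{-d}$. Hence $|Te_2|\lesssim1+2^{-d}\lesssim\langle T\zeta\rangle$. The same bound follows for $Te_1=(T\zeta-\zeta_2Te_2)/\zeta_1$. This proves the first assertion.

If $\rho\le R$, then $|\sin\vartheta|\lesssim R2^{\alpha j_v-j_w}$. This leaves $O(1+R2^d)$ choices of $v$ for each $w$, and $O(1+R2^{\alpha d})$ choices of $w$ for each $v$. If any such pair exists, then $R\gtrsim\max(1,2^{-d})$, so the terms $1$ can be dropped. ∎

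Let $\Psi$ be admissible. Put $b_d=2^{-Md}$ for $d\ge0$ and $b_d=2^{s_0d}$ for $d<0$. Then
$$|\partial^\gamma(\hat\psi_v\circ T)(\zeta)|\lesssim b_d\,\rho^{|\gamma|-K},\qquad\zeta\in Q_w,\ |\gamma|\le L.\tag{7}$$
For $d<0$, and for the finitely many exceptional $v$, this follows from the first line of (1). Otherwise use the second line. We have $|(T\zeta)_1|\lesssim2^{-d}$, and each derivative in the first variable brings a factor $O(2^{-d})$ from the first row of $T$. This compensates for the lost power of $|\xi_1|$.

For $\mu=(w,n)$ and $y\in\mathbb R^2$, define
$$\begin{aligned}F_{v,\mu}(y)&=\langle\theta_\mu,\,|\det B_v|^{1/2}\psi_v(B_v^T\cdot-y)\rangle\\&=\tfrac16|\det T|^{1/2}\int\eta_w(\zeta)\overline{\hat\psi_v(T\zeta)}\,e^{2\pi i\zeta\cdot(T^Ty-n/6)}d\zeta.\end{aligned}$$
Integration by parts and (7) give
$$|F_{v,\mu}(y)|+\rho^{-1}|\nabla F_{v,\mu}(y)|\lesssim|\det T|^{1/2}b_d\,\rho^{-K}\Big\langle\frac{T^Ty-n/6}\rho\Big\rangle^{-L}.$$
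For $m\in\mathbb Z^2$, set
$$G_{(v,m),\mu}=|\det T|^{1/2}b_d\,\rho^{1/2-K}\Big\langle\frac{T^Tm-n/6}\rho\Big\rangle^{-L}.$$
Since $\min(1,x)\le x^{1/2}$, for $y,y'$ within distance $3$ of $m$ we get
$$|F_{v,\mu}(y)|\lesssim G_{(v,m),\mu},\qquad|F_{v,\mu}(y)-F_{v,\mu}(y')|\lesssim|y-y'|^{1/2}G_{(v,m),\mu}.\tag{8}$$

For a matrix $A$, let $\|A\|_{\mathcal A}$ be the supremum of the operator norms of $(|A_{\lambda\mu}|)$ on $\ell^\infty$ and on all $\ell^p_s$ with $p_0\le p\le2$ and $0\le s\le s_0$. Write $A\in\mathcal A$ if this is finite. This quasi-norm is submultiplicative, and its $p_0$-th power is subadditive.

**Lemma 5.** $G$ and $G^T$ belong to $\mathcal A$. Consequently $C\Theta^*,\Theta C^*\in\mathcal A$ for every $\delta>0$.

*Proof.* Let $q=\min(p,1)$ and $a=(1-1/p)_+$, so that $1/p+a=1/q$. Suppose the $q$-th powers of the entries of a nonnegative matrix have column sums at most $A_1$ and row sums at most $A_2$. Then its $\ell^p$ operator norm is at most $A_1^{1/p}A_2^a$, by Schur's test or the $p$-triangle inequality.

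Restrict $G$ to a fixed $d$ and to $R\le\rho<2R$, with $R$ dyadic. Since $Lq>2$, the $q$-th power of the last factor of $G$ has sum $O(R^2)$ over $n$ and sum $O(R^2/|\det T|)$ over $m$. For the latter, compare with an integral, using $\|T\|\le\rho$. By Lemma 4, its sums over $(w,n)$ and over $(v,m)$ are $O(R^32^{\alpha d})$ and $O(R^32^{(2+\alpha)d})$, respectively.

The restricted matrix and its transpose therefore have $\ell^p_s$ norms
$$\lesssim b_d\,2^{s|d|}\,2^{(e-(1+\alpha)/2)d}\,R^{1/2-K+3/q},$$
where $e=(2+\alpha)/p+\alpha a$ or $e=\alpha/p+(2+\alpha)a$. In both cases $\alpha\le e\le(2+\alpha)/p_0$.

For $d\ge0$, the factors depending on $d$ have product at most $2^{-(M-M_*(p_0,s_0))d}$. For $d<0$ their product is at most $2^{|d|/2}$, and only $2^{|d|}\lesssim R$ occurs. Since $K>1+3/p_0$, the $p_0$-th powers of these bounds are summable over $d$ and $R$.

The $\ell^\infty$ bounds follow from the $\ell^1$ bounds by transposition. Finally, the entries of $C\Theta^*$ are $F_{v,\mu}(\delta k)$, so (8) gives the last assertion. ∎

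## 3. Proof of Theorem 1

**The inverse frame operator.** We claim that
$$\Theta S^{-1}\Theta^*\in\mathcal A.\tag{9}$$
For a tight frame this is Lemma 5 applied to $\Theta$. In the other case we compare $\delta^2S$ with the Fourier multiplier $t(D)$, as in the Walnut–Daubechies criterion and [RVV].

By (7) and Lemma 4,
$$\|t\circ B_w\|_{C^L(Q_w)}\lesssim\sum_{d\in\mathbb Z}\ \sum_{R\ge1\text{ dyadic}}b_d^2\,2^dR^{1+L-2K}<\infty,$$
uniformly in $w$. Since $\inf t>0$, the functions $\eta_w/(t\circ B_w)$ are bounded in $C^L$. Thus $(t(D)^{-1}\theta_\mu)$ is an admissible system, and Lemma 5 gives $\Theta\, t(D)^{-1}\Theta^*\in\mathcal A$.

Plancherel's theorem gives
$$\langle t(D)\theta_\mu,\theta_{\mu'}\rangle=\sum_v\int F_{v,\mu}(y)\overline{F_{v,\mu'}(y)}\,dy.$$
Replacing each integral by its Riemann sum on $\delta\mathbb Z^2$ gives $\langle\delta^2S\theta_\mu,\theta_{\mu'}\rangle$. By (8), for $\delta\le1$, the matrix $\Theta(\delta^2S-t(D))\Theta^*$ is entrywise $O(\delta^{1/2}G^TG)$. Its $\mathcal A$-norm is therefore $O(\delta^{1/2})$.

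For small $\delta$, the series
$$(\delta^2S)^{-1}=\sum_{n\ge0}\big[t(D)^{-1}(t(D)-\delta^2S)\big]^nt(D)^{-1}$$
converges on $L^2$, and its $\Theta$-matrix converges in $\mathcal A$. This proves the frame property and (9).

**The equivalences.** We have
$$Cf=(C\Theta^*)\Theta f,\qquad\tilde Cf=(C\Theta^*)(\Theta S^{-1}\Theta^*)\Theta f,\qquad\Theta f=(\Theta S^{-1}\Theta^*)(\Theta C^*)Cf.$$
Also $C^*\tilde Cf=f$, and $C^*c=f$ implies $\Theta f=(\Theta C^*)c$. All matrices in parentheses lie in $\mathcal A$, which proves (2).

Every $A\in\mathcal A$ is bounded for $\|\cdot\|_{p,N}$, uniformly in $N$. To see this, split $c$ into its $N$ largest entries and a remainder of sup norm at most $N^{-1/p}\|c\|_{p,N}$. Apply the $\ell^p$ bound to the first part and the $\ell^\infty$ bound to the second. This proves (3), and shows that all three quantities there are comparable to $\|\Theta f\|_{p,N}$.

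**Optimality.** Write $\hat\psi(\xi)=\xi_1^Mg(\xi)$, with $g$ entire and $g(0,\cdot)\not\equiv0$. Suppose that $C$ maps $X^p_s$ into $\ell^p_s$. By the closed graph theorem it is then bounded.

Choose $0\ne\eta\in C_c^\infty$ with support very close to $e_1$, depending on $\delta$. For $w=(j,0,0)$, put $\hat f_j=|\det B_w|^{-1/2}\eta\circ B_w^{-1}$. Lemma 5 gives $\|f_j\|_{X^p_s}\lesssim2^{js}$.

For $v=(j+d,\ell,0)$ with $d\ge0$ and $2^d\le\ell\le2^{d+1}$, we have
$$T\zeta=(2^{-d}\zeta_1,\ -\ell2^{-d}\zeta_1+2^{-\alpha d}\zeta_2).$$
The coefficients $c_k=\langle f_j,\psi_{v,k}\rangle$ satisfy $\|c\|_\infty\lesssim2^{-d(M+(1+\alpha)/2)}$. Since $T(\operatorname{supp}\eta)$ lies in a square of side $1/\delta$, Parseval's identity gives
$$\|c\|_2^2=\delta^{-2}\|\eta\cdot(\hat\psi\circ T)\|_2^2\gtrsim2^{-2dM}\qquad(d\ge d_0).$$
For the last inequality, note that $\int|\eta(\zeta)g(0,-a\zeta_1+a'\zeta_2)|^2d\zeta$ is positive and continuous for $(a,a')\in[1,2]\times[0,1]$.

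Now use $\|c\|_p^p\ge\|c\|_2^2\|c\|_\infty^{p-2}$ and sum over $\ell$ and $d$:
$$2^{-jsp}\|Cf_j\|_{\ell^p_s}^p\gtrsim\sum_{d_0\le d\le(1-\alpha)j-1}2^{dp(M_*(p,s)-M)}.$$
The right side tends to infinity with $j$, a contradiction. ∎

## 4. Proof of Theorem 2

In this section $\alpha=1/\beta$ and $p=2/(1+\beta)$. As in [CD, KL], we sort shearlets by their angle with the edge. The new step is to keep track of the local error in approximating the edge by parabolas.

### 4.1 Reductions

We may increase $p_0$ so that $\frac12\le p_0<p$. Choose a real $\phi\in C_c^\infty(-1,1)$ with $\hat\phi\ne0$ on $[-3,3]$. For small fixed $\delta$, the system $\mathrm{SH}_\alpha(\phi\otimes\phi,\phi^{(8)}\otimes\phi;\delta)$ is regular with parameters $(\frac12,3)$.

It suffices to prove (4) for this system. Indeed, since $p_0<p$, the bounds
$$c_N^*\lesssim N^{-1/2}\mathcal R(N)\quad(N\ge2)\qquad\text{and}\qquad\|c\|_{p_0,N}\lesssim N^{1/p_0-1/2}\mathcal R(N)\quad(N\ge2)$$
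are equivalent. By Section 3, the second passes to $\Theta f$. From there it passes to $Cf$ for any admissible system and to $\tilde Cf$ for any regular frame. The error bounds then follow from $\sum_{n>N}(c_n^*)^2\lesssim\mathcal R(N)^2$.

For the chosen system, (4) follows once we show, for $0<\varepsilon<\frac12$,
$$\#\{\lambda:|\langle f,\psi_\lambda\rangle|>\varepsilon\}\lesssim\varepsilon^{-p}\begin{cases}\log(1/\varepsilon),&\beta<2,\\(\log(1/\varepsilon))^{2/3},&\beta=2.\end{cases}\tag{10}$$
Only $O(1)$ low-pass coefficients are nonzero. By symmetry we need only treat the elements
$$\psi_\lambda(x)=2^{(1+\alpha)j/2}\,\phi^{(8)}\big(2^j(x_1+\tau x_2)-\delta k_1\big)\,\phi(2^{\alpha j}x_2-\delta k_2),$$
where $\tau=\ell2^{-(1-\alpha)j}\in[-2,2]$. Let $P_\lambda$ be the parallelogram on which both arguments lie in $[-1,1]$.

A partition of unity of fixed small mesh writes $f$ as a sum of $O(1)$ functions of the forms
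$$g,\qquad g\mathbf 1_{\{x_2>E(x_1)\}}\ \text{ with }|E'|\le\tfrac14,\qquad g\mathbf 1_{\{x_1>E(x_2)\}}.$$
Here $g$ and $E$ have uniformly bounded supports and $C^\beta$ norms. We treat each form separately.

### 4.2 Smooth pieces

The second differences of $g$ with step $h$ are $O(|h|^\beta)$ in $L^2$. Hence $\int_{|\xi|\asymp2^m}|\hat g|^2\lesssim2^{-2\beta m}$. Split $g$ at frequency $2^j$. The high part has $L^2$ norm $O(2^{-\beta j})$, and the low part has $H^3$ norm $O(2^{(3-\beta)j})$.

Since $X^2_s=H^s$, (2) shows that the coefficients of scale $j$ have square sum $O(4^{-\beta j})$. Only $O(4^j)$ of them are nonzero. The number exceeding $\varepsilon$ is therefore
$$\lesssim\sum_j\min(4^j,\varepsilon^{-2}4^{-\beta j})\lesssim\varepsilon^{-p}.$$

This also handles, for the other two forms, all $\lambda$ for which $P_\lambda$ misses the graph. From now on $P_\lambda$ meets both the graph and $\operatorname{supp}g$, and $c_\lambda$ denotes the corresponding coefficient.

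### 4.3 Transversal edges

Consider the second form. With $z=x_1+\tau x_2$, the region becomes $x_2>\tilde E(z)$, where $\tilde E$ is bounded in $C^\beta$. For each $\ell$ there are $O(2^j)$ relevant $k_1$, and for each of these $O(1)$ relevant $k_2$. So there are $O(2^{(2-\alpha)j})$ coefficients of scale $j$. They equal
$$2^{(1+\alpha)j/2}\int\phi^{(8)}(2^jz-\delta k_1)H(z)\,dz,\qquad H(z)=\int_{\tilde E(z)}^\infty g(z-\tau y,y)\,\phi(2^{\alpha j}y-\delta k_2)\,dy.$$

Let $z_0=2^{-j}\delta k_1$ and $|z-z_0|\le2^{-j}$. Split the integral defining $H$ at $\tilde E(z_0)$. The part with fixed endpoints is affine in $z$ up to $O(2^{-\beta j})$.

The other part runs over an interval of length $O(2^{-j})$. In it, replace $g$ by a constant, and replace the $\phi$-factor and $\tilde E$ by their affine Taylor polynomials. The error is
$$O(2^{-2j}+2^{-j-2(1-\alpha)j}+2^{-\beta j})=O(2^{-\beta j}).$$
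Thus $H$ is a quadratic polynomial up to $O(2^{-\beta j})$, and
$$|c_\lambda|\lesssim2^{(1+\alpha)j/2-(1+\beta)j}=2^{-(2-\alpha)j/p}.$$
Again only $O(\varepsilon^{-p})$ coefficients exceed $\varepsilon$.

### 4.4 The remaining edges

Consider $g\mathbf 1_{\{x_1>E(x_2)\}}$. Choose $y_\lambda$ with $(E(y_\lambda),y_\lambda)\in P_\lambda$, and put
$$u(y)=2^j(E(y)+\tau y)-\delta k_1.$$
Then $|u(y_\lambda)|\le1$. Define the integer $r\ge0$ by
$$2^r\le1+2^{-\alpha j}|u'(y_\lambda)|<2^{r+1},$$
so that $r\le(1-\alpha)j+O(1)$.

Let $I$ be the dyadic interval of length $h=2^{-\lfloor\alpha j\rfloor-r}$ containing $y_\lambda$. Let $I^*$ be its concentric dilate by a large fixed factor. Set
$$\mathfrak b_I=|I|^{-\beta}\inf_{\deg P\le2}\Big(\frac1{|I|}\int_{I^*}|E-P|^2\Big)^{1/2}\lesssim1,\qquad n_{j,r}=2^{\alpha j+2r}.$$

**Lemma 6.** Each triple $(j,r,I)$ arises from $O(2^r)$ indices $\lambda$, and
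$$|c_\lambda|\lesssim n_{j,r}^{-1/p}\big(2^{-r}+2^{\beta r-j}+\mathfrak b_I\big).\tag{11}$$

*Proof.* We have $|E'(y_\lambda)+\tau|\lesssim2^{r-(1-\alpha)j}$, and $E'$ varies by $O(2^{-(1-\alpha)j})$ on $I$. This leaves $O(2^r)$ values of $\ell$. For each of them, $2^j(E(y)+\tau y)$ and $2^{\alpha j}y$ vary by $O(1)$ on $I$. This leaves $O(1)$ values of $k$.

Note that $n_{j,r}^{-1/p}=2^{-(1+\alpha)j/2-(1+\beta)r}$. For bounded $r$, (11) therefore follows from $|c_\lambda|\lesssim\|\psi_\lambda\|_1$. So assume that $r$ is large.

On $|y-y_\lambda|\le2\cdot2^{-\alpha j}$, the derivative $u'$ varies by $O(2^{\alpha j})$. It therefore has constant sign and size comparable to $1/h$ there. Put
$$\Phi=-\phi^{(7)},\qquad A(y)=g(E(y),y)\,\phi(2^{\alpha j}y-\delta k_2),$$
and let $u_0$ be the affine Taylor polynomial of $u$ at $y_\lambda$. Both $A\Phi(u)$ and $\Phi(u_0)$ are supported in $I^*$.

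Integration in $x_1$ gives
$$2^j\int_{E(y)}^\infty g(x_1,y)\,\phi^{(8)}\big(2^j(x_1+\tau y)-\delta k_1\big)dx_1=g(E(y),y)\Phi(u(y))+O\big(2^{-j}\mathbf 1_{|u(y)|\le1}+2^{-\beta j}\big).$$
For $|u|\le1$ this uses the Lipschitz bound on $g$. For $u<-1$ it uses the vanishing moments, and for $u>1$ the integral is zero. Since $r\le(\beta-1)j+O(1)$, we have $2^{-\alpha j-\beta j}\lesssim h2^{-j}$. Hence
$$c_\lambda=2^{-(1-\alpha)j/2}\Big(\int_{I^*}A\Phi(u)\,dy+O(h2^{-j})\Big).\tag{12}$$

On $I^*$ we have $|u-u_0|\lesssim2^jh^\beta\asymp2^{-\beta r}$ and $|A-A(y_\lambda)|\lesssim2^{-r}$. Therefore
$$A\Phi(u)=A\Phi(u_0)+A(y_\lambda)\Phi'(u_0)(u-u_0)+O(2^{-(\beta+1)r}).$$

On $I^*$, the function $A$ is a cubic polynomial up to $O(h^\beta+2^{-3r})$. Since $\Phi(u_0)$ annihilates cubics, the first term has integral $O(h(2^{-j}+2^{-3r}))$.

Since $\Phi'(u_0)$ annihilates quadratics, the second term has integral
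$$\lesssim2^j\inf_{\deg P\le2}\int_{I^*}|E-P|\lesssim h2^{-\beta r}\mathfrak b_I.$$
Substitution in (12) proves (11). ∎

The next estimate is a case of Dorronsoro's theorem [Dor]. We include its short proof.

**Lemma 7.** If $\beta=2$, then $\sum_I|I|\,\mathfrak b_I^2\lesssim\|E''\|_2^2$, where the sum runs over all dyadic intervals.

*Proof.* For $|I|=2^{-n}$, split $E$ at frequency $2^n$. Approximate the high part by zero and the low part by a quadratic Taylor polynomial. Since the intervals $I^*$ have bounded overlap, Plancherel's theorem gives
$$\sum_{|I|=2^{-n}}|I|\,\mathfrak b_I^2\lesssim\int\min(2^{4n},2^{-2n}|\xi|^6)\,|\hat E(\xi)|^2d\xi.$$
The sum of the minimum over $n$ is $O(|\xi|^4)$. ∎

We can now prove (10). If $|c_\lambda|>\varepsilon$, then one of the three terms in (11) is $\gtrsim\varepsilon$. All intervals $I$ lie in a fixed bounded set, so each pair $(j,r)$ accounts for $O(n_{j,r})$ indices.

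*First term.* Fix $r$ and sum the geometric series in $j$. This gives $O(\varepsilon^{-p}2^{-rp})$ indices, and hence $O(\varepsilon^{-p})$ in total.

*Second term.* Fix $m=\lfloor(1-\alpha)j\rfloor-r\ge-O(1)$. Since $\beta\le2$, we have $2^{\beta r-j}\le2^{-\beta m}$. Summing in $j$ gives $O(\varepsilon^{-p}2^{-\beta mp})$ indices, and again $O(\varepsilon^{-p})$ in total.

*Third term.* Fix $I$. Each $r$ allows $O(1)$ values of $j$, and $n_{j,r}\asymp2^r/|I|$. We must therefore have $2^r\lesssim|I|\,\mathfrak b_I^p\varepsilon^{-p}$, which forces $|I|\gtrsim\varepsilon^p$. Summing $O(2^r)$ over these $r$, and then over $I$, gives at most a constant times
$$\varepsilon^{-p}\sum_{\varepsilon^p\lesssim|I|\le1}|I|\,\mathfrak b_I^p$$
indices. Over this range $\sum|I|\lesssim\log(1/\varepsilon)$, which settles $\beta<2$. For $\beta=2$ we have $p=\frac23$, and Hölder's inequality and Lemma 7 give
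$$\sum|I|\,\mathfrak b_I^{2/3}\le\Big(\sum|I|\,\mathfrak b_I^2\Big)^{1/3}\Big(\sum|I|\Big)^{2/3}\lesssim(\log(1/\varepsilon))^{2/3}.$$
This proves (10), and with it Theorem 2. ∎

## 5. Proof of Theorem 3

In a redundant dictionary, large coefficients can cancel. A lower bound on frame coefficients is therefore not enough for (a). We instead sample Fourier transforms along rays, where sums of translates become exponential sums.

### 5.1 Random vectors are far from short exponential sums

**Lemma 8.** Given $m\in\mathbb N$ and $0<c_1\le c_2$, there is $\eta>0$ with the following property.

Let $D\in\mathbb N$ and $W_1,\dots,W_m\in\mathbb C^D$. Let $\Sigma$ be the set of vectors
$$\Big(\sum_{v=1}^mW_v(l)P_v(l)\Big)_{0\le l<D},$$
where each $P_v$ is a linear combination of at most $D/(8m)$ sequences $l\mapsto z^l$. Let $U:\mathbb R^D\to\mathbb C^D$ be linear, with $c_1|e|\le|Ue|\le c_2|e|$. If $\epsilon$ is uniform on $[-1,1]^D$, then for every $x_0\in\mathbb C^D$,
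$$\mathbb P\big(\operatorname{dist}(x_0+U\epsilon,\Sigma)<\eta\sqrt D\big)\le\tfrac12.$$

*Proof.* We use two standard facts about complex affine varieties.

1. An irreducible variety cut out by $k$ quadratic equations has degree at most $2^k$. Passing to the Zariski closure of a linear image increases neither dimension nor degree [He].
2. Let $Y$ be irreducible of dimension $d$, and let $\omega_{2d}$ be the volume of the unit ball of $\mathbb R^{2d}$. The $2d$-dimensional volume of $Y\cap B(x,r)$ is at most $(\deg Y)\,\omega_{2d}r^{2d}$. It is at least $\omega_{2d}r^{2d}$ if $x\in Y$ [Ch].

Put $n=\lfloor D/(8m)\rfloor$. Each $P_v$ satisfies a recurrence
$$P_v(l+n)=\sum_{0\le k<n}q_{v,k}P_v(l+k),\qquad0\le l<D-n.$$
In the unknowns $(P_v,q_v)_{v\le m}$, these are at most $mD$ equations of degree at most two. They define a polynomial graph over the $2mn$ initial values and recurrence coefficients. By fact 1, $\Sigma$ lies in an irreducible variety $Y$ of dimension $d\le2mn\le D/4$ and degree at most $2^{mD}$.

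Let $\eta\le1$, and take a maximal $\eta\sqrt D$-separated subset of $Y\cap B(x_0,(c_2+1)\sqrt D)$. By fact 2, it has at most $2^{mD}(C_1/\eta)^{D/2}$ points. On the event in the statement, $x_0+U\epsilon$ lies within $2\eta\sqrt D$ of one of them.

For each such point, the corresponding set of $\epsilon$ has diameter at most $4\eta\sqrt D/c_1$. Its probability is thus at most $(C_2\eta)^D$. Here $C_1$ and $C_2$ depend only on $c_1,c_2$. The total probability is at most $(2^mC_1^{1/2}C_2\eta^{1/2})^D$, which is at most $\frac12$ for small $\eta$. ∎

### 5.2 Reduction to a perturbed straight edge

For real $E\in C_c^\infty(0,1)$, put
$$f_E=\mathbf 1_{\{x_1<E(x_2)\}}-\mathbf 1_{\{x_1<0\}}.$$
Choose a smooth set, star-shaped about the centre of the unit square, whose right boundary contains a vertical segment. Take its radius function strictly between $\varrho_0$ and $\min(\varrho_1,\frac12)$. Take $f_1=0$, and take $f_2$ equal to a positive constant near the segment.

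Suppose that $\nu$ is large and $\|E\|_{C^\beta}$ is small. Replacing the segment by a fixed dilate of the graph of $E$ then keeps the function in $\mathcal E^\beta$. So, after a fixed dilation and translation, a fixed multiple of $f_E$ is a difference of two cartoons.

Dilations and translations preserve the class of wedge dictionaries, and $\sigma_{2N}(f-f')\le\sigma_N(f)+\sigma_N(f')$. It therefore suffices to find, for all large $N$, a function $E$ of small $C^\beta$ norm with
$$\sigma_N(f_E;\mathcal D)\gtrsim\mathcal R(N).\tag{13}$$
Small $N$ are covered by monotonicity.

### 5.3 Frequency cells

Let $b$ be a large integer and $J=\lfloor(\beta-1)b/12\rfloor$. From now on, $n$ ranges over the $J$ integers with
$$b-4J<n\le b-3J.$$
Put $\Xi_n=2^{\beta(2n-b)}$ and $T_n=2^{-n}\Xi_n$. The choice of $J$ ensures $T_n\ge1$.

Divide $[T_n,2T_n)$ into $2^{b-n}$ intervals $I_\omega$ of length $2^{-b}\Xi_n$. These define disjoint cells
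$$\omega=\{(\tau y,y):\tau\in I_\omega,\ 2^n\le y<2^{n+1}\}.$$
Put $D_\omega=2^n$, so that $\sum_\omega D_\omega=J2^b$. Let $\Omega$ be the union of the cells.

On a cell we have $|\xi|\asymp\Xi_n$, and its angular width is comparable to $|I_\omega|/T_n^2=\Xi_n^{\alpha-1}$. For large $j_v$, points of $B_vQ$ have modulus comparable to $2^{j_v}$ and direction within $O(2^{-(1-\alpha)j_v})$ of $\pm B_ve_1$.

Consequently there is $m$, independent of large $b$, such that each cell meets at most $m$ of the sets $\operatorname{supp}\hat g_v$, and each of these sets meets at most $m$ cells.

### 5.4 A random edge

Choose a real $w\in C_c^\infty(0,1)$ with $\hat w\ne0$ on $[1,2]$. Let $\epsilon_{n,k}$, for $0\le k<2^n$, be independent and uniform on $[-1,1]$. For a small constant $a_0\in(0,1]$ chosen below, put
$$a=\begin{cases}a_0,&\beta<2,\\a_0J^{-1/2},&\beta=2,\end{cases}\qquad E^\circ(x)=a\sum_{n,k}\epsilon_{n,k}2^{-\beta n}w(2^nx-k),$$
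and let $\Gamma^2=a^2J2^{-\beta b}$. We regard $\widehat{E^\circ}$ as a function on $\Omega$ depending only on $\xi_2$.

**Claim.** With probability at least $\frac13$, every linear combination $u$ of at most $J2^b/(64m^2)$ elements of $\mathcal D$ satisfies
$$\|\widehat{E^\circ}-\hat u\|_{L^2(\Omega)}\ge\eta\Gamma/3.\tag{14}$$
Here $\eta>0$ depends only on $m$ and $w$.

*Proof.* Fix a cell $\omega$ with $D=D_\omega=2^n$. For $(\tau,\vartheta)\in I_\omega\times[0,1)$, put
$$y_l=D+l+\vartheta,\qquad\xi^{(l)}=(\tau y_l,y_l),\qquad0\le l<D.$$
Consider the random vector
$$\mathbf x=\big(a^{-1}D^{\beta+1/2}\widehat{E^\circ}(y_l)\big)_l.$$
Conditionally on the other levels, it equals $x_0+U(\epsilon_{n,k})_k$, where
$$(Ue)_l=\hat w(y_l/D)\,D^{-1/2}\sum_ke_k\,e^{-2\pi ik(l+\vartheta)/D}.$$
Thus $U$ is a unitary matrix followed by a diagonal matrix whose entries have modulus comparable to $1$.

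Apply Lemma 8 with $W_v(l)=\hat g_v(\xi^{(l)})$, where $v$ runs over the indices whose supports meet $\omega$. Call $(\tau,\vartheta)$ *good* if $\operatorname{dist}(\mathbf x,\Sigma)\ge\eta\sqrt D$. Each pair is good with probability at least $\frac12$.

Let $Z_\omega$ be the proportion of good pairs in $I_\omega\times[0,1)$. By Fubini's theorem, the variable
$$Z=(J2^b)^{-1}\sum_\omega D_\omega Z_\omega\in[0,1]$$
has mean at least $\frac12$. Hence $Z\ge\frac14$ with probability at least $\frac13$. Assume this event, and let $u$ be as in the claim.

Call $\omega$ *overloaded* if more than $D_\omega/(8m)$ terms of $u$ have Fourier support meeting $\omega$. Each term meets at most $m$ cells, so the overloaded cells satisfy $\sum D_\omega\le J2^b/8$.

On any other cell, $(\hat u(\xi^{(l)}))_l$ lies in the cone $\Sigma$, because the points $\xi^{(l)}$ form an arithmetic progression. Since $d\xi=y\,d\tau\,dy$, integration over the good pairs gives
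$$\int_\omega|\widehat{E^\circ}-\hat u|^2\ge|I_\omega|Z_\omega\cdot D\cdot\eta^2D\cdot a^2D^{-2\beta-1}=\eta^2a^22^{-(\beta+1)b}D_\omega Z_\omega.$$
The sum over these cells is at least $\eta^2\Gamma^2/8$. This proves (14). ∎

### 5.5 Making the edge admissible

For $\beta<2$, take $E=E^\circ$. Then
$$|E'(x)-E'(x')|\lesssim a_0\sum_n2^{-(\beta-1)n}\min(1,2^n|x-x'|)\lesssim a_0|x-x'|^{\beta-1},$$
so $\|E\|_{C^\beta}\lesssim a_0$.

For $\beta=2$ we use a stopping rule to bound the second derivative. Fix $\Lambda\ge1$, and define recursively
$$H_n(x)=J^{-1/2}\sum_{n'<n}\sum_ks_{n',k}\,\epsilon_{n',k}\,w''(2^{n'}x-k),\qquad s_{n,k}=\mathbf 1_{\{|H_n(k2^{-n})|\le\Lambda\}}.$$
Let $E$ be obtained from $E^\circ$ by replacing $\epsilon_{n,k}$ with $s_{n,k}\epsilon_{n,k}$.

The function $H_n$ varies by $O(1)$ on $[k2^{-n},(k+1)2^{-n}]$. On this interval, therefore, either $H_{n+1}=H_n$ or $|H_{n+1}|\le\Lambda+O(1)$. By induction, $\|E\|_{C^2}\lesssim a_0\Lambda$.

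Since $s_{n,k}$ depends only on earlier levels, each of the families $(s_{n,k}\epsilon_{n,k})$ and $((1-s_{n,k})\epsilon_{n,k})$ is orthogonal. Orthogonality of the first gives $\mathbb E|H_n(x)|^2\lesssim1$. Hence $\mathbb P(s_{n,k}=0)\lesssim\Lambda^{-2}$.

For any function $F$ of $\xi_2$,
$$\int_\Omega|F|^2=\sum_nT_n\int_{2^n}^{2^{n+1}}|F(y)|^2y\,dy\lesssim2^{-2b}\int y^4|F(y)|^2dy.$$
Orthogonality of the second family now yields
$$\mathbb E\|\widehat{E^\circ}-\hat E\|_{L^2(\Omega)}^2\lesssim2^{-2b}\,\mathbb E\|(E^\circ-E)''\|_2^2\lesssim\Lambda^{-2}\Gamma^2.$$
Choose $\Lambda$ so large that, by Markov's inequality,
$$\|\widehat{E^\circ}-\hat E\|_{L^2(\Omega)}\le\eta\Gamma/9\tag{15}$$
with probability at least $\frac34$.

In both cases, now fix $a_0$ so that $\|E\|_{C^\beta}$ is as small as Section 5.2 requires. Since $\frac13+\frac34>1$, some realization satisfies both (14) and (15).

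### 5.6 Proof of (a)

We have
$$\hat f_E(\xi)=\int e^{-2\pi i\xi_2x_2}\int_0^{E(x_2)}e^{-2\pi i\xi_1x_1}dx_1\,dx_2.$$
The inner integral is $E(x_2)+O(|\xi_1|E(x_2)^2)$. Moreover $\|E\|_\infty\lesssim2^{-\beta(b-4J)}$, and $|\xi_1|\lesssim2^{\beta(b-6J)}$ on $\Omega$. Plancherel's theorem in $\xi_2$ gives
$$\|\hat f_E-\hat E\|_{L^2(\Omega)}^2\lesssim2^{3\beta(b-6J)}\,2^{-4\beta(b-4J)}=2^{-\beta b-2\beta J}=o(\Gamma^2).$$
Together with (14) and (15), this shows for large $b$ that
$$\sigma_N(f_E;\mathcal D)\ge\eta\Gamma/9\qquad\text{whenever }N\le J2^b/(64m^2).$$

Given a large $N$, take the least $b$ satisfying this inequality. Then $J\asymp\log N$ and $2^b\asymp N/\log N$, so
$$\Gamma\asymp a\,N^{-\beta/2}(\log N)^{(1+\beta)/2}\asymp\mathcal R(N).$$
This proves (13), and hence (a). ∎

### 5.7 Proof of (b)

The frame $\Theta$ lies in a wedge dictionary. By (a), for each integer $k\ge1$ there is $f\in\mathcal E^\beta$ with
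$$\sigma_{kN}(f;\Theta)\gtrsim\mathcal R(kN)\ge k^{-\beta/2}\mathcal R(N).$$
Let $u$ be as in (b). Lemma 5 and (9) give $\|\Theta u\|_{\ell^{p_0}}\lesssim\|c\|_{\ell^{p_0}}$. Keeping the $kN$ largest entries of $\Theta u$ shows that
$$\sigma_{kN}(u;\Theta)\lesssim Ak^{1/2-1/p_0}\mathcal R(N).$$
Since $1/p_0-\frac12>\beta/2$, a sufficiently large fixed $k$ gives
$$\|f-u\|_2\ge\sigma_{kN}(f;\Theta)-\sigma_{kN}(u;\Theta)\gtrsim_A\mathcal R(N).$$

By Theorem 2, every $N$-term subsum of (5) satisfies (6) for a fixed $A$. Take the corresponding $f$, and let $c=Cf$ or $c=\tilde Cf$. For every integer $k\ge1$,
$$\mathcal R(N)^2\lesssim\sum_{n>N}(c_n^*)^2\lesssim kN(c_N^*)^2+\mathcal R(kN)^2.$$
For a large fixed $k$, the last term is absorbed into the left side. Hence $c_N^*\gtrsim N^{-1/2}\mathcal R(N)$. ∎
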